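\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wt}{\widetilde}

\title{Hyperbolic lattices of rank at least 20 with non-trivial exceptional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exceptional lattice of an even hyperbolic lattice consists of the vectors with finite orbit under the symmetries of a Weyl chamber. Grabbel, Martin, Mezzedimi, Raitz von Frentz and Schmidt showed that it vanishes in rank at least $46$. We prove that it is non-zero for exactly six lattices of rank at least $20$. Their ranks are $20$, $20$, $20$, $21$, $22$ and $26$. As a consequence, all complex K3 surfaces of Picard number $20$ except two have an automorphism of Salem degree $20$.
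\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetries and the exceptional lattice}

Let $L$ be an even hyperbolic lattice and $\D$ a chamber for the group generated by its $(-2)$-reflections. The stabilizer $\Aut(\D)\subseteq \mathrm O(L)$ is the \emph{symmetry group} of $L$. The vectors with finite orbit under it form Nikulin's \emph{exceptional lattice} $E(L)$ \cite[\S4]{N3}.

A non-zero exceptional lattice is hyperbolic, degenerate or negative definite. The first case is that of finite symmetry groups, classified by Nikulin and Vinberg (see \cite{N2,V2}). The second was classified by Brandhorst and Mezzedimi \cite{BM}, and for K3 surfaces by Yu \cite{Y2}. Much less is known about the third. Nikulin \cite{N3} proved a finiteness theorem in fixed rank. Grabbel, Martin, Mezzedimi, Raitz von Frentz and Schmidt \cite[Theorem~1.1]{G} showed that $E(L)=0$ in rank at least $46$, and asked for the optimal bound and for a classification. We give the classification in all ranks $\geq 20$. Throughout, $S=U\oplus E_8^2$.

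\begin{theorem}\label{main}
An even hyperbolic lattice of rank at least $20$ has non-trivial exceptional lattice if and only if it is isometric to one of
\begin{gather*}
L_{26}=S\oplus E_8,\qquad L_{22}=S\oplus D_4,\qquad L_{21}=S\oplus A_1^3,\\
S\oplus A_2,\qquad S\oplus A_1^2,\qquad L_{20}=U\oplus E_8\oplus E_7\oplus A_1^3 .
\end{gather*}
The exceptional lattices of $L_{26}$, $L_{22}$ and $L_{21}$ have rank one.
\end{theorem}

Finite symmetry groups occur in every rank up to $19$ \cite{N2}, so we obtain:

\begin{corollary}
The only even hyperbolic lattice of rank at least $23$ with non-trivial exceptional lattice is $L_{26}=\mathrm{II}_{1,25}$. A lattice of rank $n$ with non-trivial exceptional lattice exists if and only if $n\le 22$ or $n=26$.
\end{corollary}

The classification of the negative definite case in ranks at most $19$ is not settled here.

\subsection{Applications to K3 surfaces}

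The \emph{Salem degree} of a symmetry is the degree of the non-cyclotomic part of its characteristic polynomial. If $E(L)=0$, then $\Aut(\D)$ acts irreducibly on $L_\RR$ and has an element of the maximal Salem degree $2\lfloor \mathrm{rk}(L)/2\rfloor$. This is a theorem of Yu \cite{Y1}, in the form given in \cite[Theorem~1.3]{G}. If $E(L)\ne0$, every symmetry has a root of unity as an eigenvalue.

\begin{corollary}\label{k3}
\begin{enumerate}
\item Apart from the six lattices above, every even hyperbolic lattice of rank at least $20$ has an irreducible symmetry group and a symmetry of maximal Salem degree.
\item A complex K3 surface of Picard number $20$ has an automorphism of Salem degree $20$ if and only if its discriminant is neither $3$ nor $4$.
\item The supersingular K3 surface of Artin invariant $1$ in characteristic $2$ has no automorphism of Salem degree $22$.
\end{enumerate}
\end{corollary}

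\begin{proof}
Part (1) is immediate. In (2), the image of $\Aut(X)$ has finite index in $\Aut(\D)$ by the Torelli theorem, and taking powers preserves Salem degrees. The discriminant group has length at most $2$, which excludes $L_{20}$. The Picard lattices of discriminant $3$ and $4$ are $S\oplus A_2$ and $S\oplus A_1^2$. In (3), the Picard lattice is $U\oplus D_{20}\cong L_{22}$ \cite{DK}.
\end{proof}

Part (3) contradicts \cite[Theorem~1.4(1)]{Y1}, which is quoted there from \cite{BC}. The obstruction is visible in the description of this surface by Dolgachev and Kond\=o \cite{DK}: the difference of the sums of their two families of $21$ curves is preserved up to sign by every automorphism. The theorem of Yu used above does not depend on that statement.

\subsection{Strategy and outline}

From \cite{G} we take the reduction to maximal lattices and the use of extended Dynkin diagrams through a section. However, $E(L)$ need not be spanned by roots, as the proof of \cite[Lemma~4.2]{G} assumes: the line $E(L_{22})_\QQ$ is spanned by a vector of norm $-6$. We therefore work with the orthogonal complement of $E(L)$, which we enlarge using Mordell--Weil translations. We do not use \cite[Theorem~1.1]{G}, and no step needs a computer.

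Section 2 fixes notation. Section 3 compares the exceptional lattices of a lattice and its sublattices. Section 4 treats the six examples, then all maximal lattices, and finally their sublattices of finite index.

\section{Preliminaries on lattices}

\subsection{Notation}

All lattices are even. A \emph{root} is a vector of norm $-2$, and ADE lattices are negative definite. The \emph{components} of a negative definite lattice are the ADE summands of the sublattice spanned by its roots. In such a lattice we write $\langle m,n\rangle=-m.n$ and $|n|^2=-n^2$. A lattice is \emph{maximal} if it has no proper even overlattice. We use the following standard facts.
\begin{itemize}
\item An indefinite lattice whose rank exceeds the length of its discriminant group by at least $2$ is determined by its signature and discriminant form \cite[Corollary~1.13.3]{N1}. In particular, $U\oplus W$ depends only on the genus of $W$.
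\item The maximal lattices on a rational quadratic space form one genus \cite[91:2]{OM}.
\item A rational quadratic space $V$ contains a copy of $V'$ if it does so over $\RR$ and $\dim V\ge\dim V'+3$ \cite[63:21, 66:3]{OM}.
\end{itemize}

\subsection{Cusps and translations}

Fix a closed chamber $\D$ of a hyperbolic lattice $L$. Its walls correspond to the \emph{simple} roots. We call two simple roots \emph{equivalent}, and write $r\sim r'$, if they lie in one orbit of $\Aut(\D)$.

A \emph{cusp} is a primitive isotropic vector $e\in L\cap\D$. The simple roots in $e^\perp$ form a disjoint union of extended Dynkin diagrams, one for each component of $e^\perp/\ZZ e$. These are the \emph{fibres} of $e$. The vertices of each fibre, taken with the usual multiplicities, add up to $e$. Conversely, every extended Dynkin diagram of simple roots is a fibre of a cusp. A \emph{section} of $e$ is a simple root $s$ with $s.e=1$. It meets exactly one vertex of each fibre, and that vertex has multiplicity one. We call $e$ \emph{infinite} if the roots of $e^\perp/\ZZ e$ do not span it over $\QQ$.

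For $y\in e^\perp$ consider the Eichler--Siegel transformation
\[\psi_y(x)=x+(x.y)e-(x.e)y-\tfrac12(x.e)y^2e .\]
The group $W_e$ generated by the reflections in the roots of $e^\perp$ acts simply transitively on the chambers containing $e$. So the coset $W_e\psi_y$ contains a unique symmetry $t_y$, the \emph{translation} by $y$.

\begin{lemma}\label{transl}
\begin{enumerate}
\item On a fibre $\wt R$, the translation $t_y$ acts through the class of $y$ in $R^\vee/R$. This group permutes the vertices of multiplicity one simply transitively. A cycle $q_0,\dots,q_n$ is rotated by $\pm\sum_i i\,(y.q_i)$ steps.
\item If $s,s'$ are sections, then $t_{s-s'}(s)=s'$. In particular $s\sim s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the affine space $\{z\in L_\RR: z.e=1\}/\RR e$, the group $W_e$ acts as an affine Weyl group and $\psi_y$ as the translation by $-y$. So (1) is the usual action of the weight lattice on an alcove. In (2) we have $\psi_{s-s'}(s)=s'$. Thus $s'$ and $t_{s-s'}(s)$ are $W_e$-conjugate points of the closed alcove, and they agree modulo $e$. Both have norm $-2$, so they are equal.
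\end{proof}

We call $t_{s-s'}$ the translation $s\mapsto s'$.

\subsection{The lattice $S$}\label{secS}

Suppose $L=L_1\oplus M$ with $M$ negative definite. Given a chamber of $L_1$ and simple roots of $M$, we use the chamber of $L$ containing $h+\varepsilon u$. Here $h$ is interior to the chamber of $L_1$, the vector $u\in M_\RR$ is positive on the simple roots of $M$, and $\varepsilon>0$ is small. This chamber contains that of $L_1$ (cf.\ \cite[Lemma~2.5]{G}), and the simple roots of $L_1$ and $M$ stay simple. For $L_1=U$, with cusp $f$, a component $R$ of $M$ with highest root $\theta$ gives the fibre formed by $f-\theta$ and the simple roots of $R$.

The diagram of $S$ has $19$ vertices, which we call \emph{nodes}: a chain $a_0,\dots,a_{16}$, a vertex $b$ joined to $a_2$, and a vertex $b'$ joined to $a_{14}$ \cite[Chapter~27]{CS}. Let $\sigma$ be its reflection $a_i\leftrightarrow a_{16-i}$, $b\leftrightarrow b'$. There are exactly two cusps,
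\begin{align*}
f&=2a_0+4a_1+6a_2+5a_3+4a_4+3a_5+2a_6+a_7+3b,\\
g&=a_1+b+2(a_2+\dots+a_{14})+a_{15}+b' .
\end{align*}
The cusp $f$ has the section $a_8$, the cusp $g$ has the sections $a_0,a_{16}$, and $f.g=2$. The nodes generate $S$ with the single relation $f=\sigma f$. The nodes $a_0,\dots,a_8,b$ are the simple roots of $U\oplus E_8$. If $v$ lies in the chamber of $S$, then
\begin{equation}\label{gon}
|v.u|\ge\min(v.f,\,v.g)\quad\text{for every isotropic }0\neq u\in S,
\end{equation}
because $u$ is Weyl conjugate to a multiple of $f$ or $g$.

Now let $L=S\oplus M$, and let $R$ be a component of $M$ with highest root $\theta$. The roots $\alpha_0=f-\theta$ and $a_{17}=g-\theta$ are simple, being vertices of fibres of $f$ and $g$. The roots $a_0,\dots,a_{17}$ form a diagram $\wt A_{17}$, the \emph{cycle of $R$}. It has sections $b,\alpha_0,b'$, meeting $a_2,a_8,a_{14}$. Every simple root $\alpha_1\in R$ with $\alpha_1.\alpha_0=1$ is a section meeting $a_{17}$. By Lemma~\ref{transl}, these sections are equivalent, and translations between them rotate the cycle by $6$ steps, and by $3$ steps if $R\ne A_1$.

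\section{The exceptional lattice}

Write $E=E(L)_\QQ$ and $F=E^\perp\subseteq L_\QQ$. Both spaces are invariant under $\Aut(\D)$. In rank at least $20$ the symmetry group is infinite \cite{N2}, so $E$ neither contains a vector $h$ with $h^2>0$ nor equals $h^\perp$ for such an $h$.

The first lemma is due to Nikulin (see \cite[Proposition~3.3]{G}).

\begin{lemma}\label{inf}
Let $e$ be a cusp, and let $y\in e^\perp_\QQ\setminus\QQ e$ be orthogonal to all vertices of its fibres. Then $e,y\in F$. Hence, for an infinite cusp $e$, the space $E$ lies in the span of $e$ and these vertices.
\end{lemma}

\begin{proof}
We may assume $y\in L$. Then $\psi_y=t_y$ is a symmetry. Any $x\in E$ is fixed by some $\psi_y^k=\psi_{ky}$ with $k>0$, which forces $x.e=x.y=0$.
\end{proof}

The next lemma refines \cite[Lemma~3.1]{G}.

\begin{lemma}\label{sub}
Let $L\subseteq L'$ have finite index, let $\D'\subseteq\D$ be chambers of $L'$ and $L$, and let $E'$ be the exceptional space of $\D'$.
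\begin{enumerate}
\item We have $E\subseteq E'$. If $r\notin L$ is a simple root of $\D'$, then $s_r\D'\subseteq\D$, and either $r\in E'$ or $E\perp r$.
\item Suppose that $L'$ is generated by roots, and that $E'$ is a line which contains no root and is orthogonal to no simple root. If $L\ne L'$, then $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $L$ has finite index in $\Aut(\D')$ and preserves $\D$, so $E\subseteq E'$. As $r^\perp$ is not a mirror of $L$, we have $s_r\D'\subseteq \D$ and hence $E\subseteq s_rE'$. For $x\in E$ this gives $(x.r)r=s_rx-x\in E'$. In (2), the simple roots generate $L'$, so one of them is not in $L$.
\end{proof}

\begin{lemma}\label{restr}
Let $L=S\oplus M$. Choose some distinct components of $M$, and in each take either the whole component or the span of its highest root. Suppose that the sum $M_0$ of these lattices has covering radius at most $\sqrt2$. If $L_0=S\oplus M_0$ has trivial exceptional lattice, then $L_0\subseteq F$.
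\end{lemma}

\begin{proof}
Let $r=u+n\in S\oplus M$ be a root whose mirror cuts the positive cone of $L_0$ in a hyperplane. Write $r=r_0+n'$ with $r_0\in (L_0)_\QQ$ and $n'\perp L_0$. Then $r_0^2<0$, so $|n'|^2<2$. By the bound on the covering radius, some $n_1\in n+M_0$ has $|n_1|^2<4$, so it is zero or a root. If $n'=0$, then $n_1\in M_0$ and $r\in L_0$. Otherwise $n_1$ is a root which is neither in $M_0$ nor orthogonal to it. Its projection to $(M_0)_\QQ$ is then $\pm\theta/2$ for one of the chosen highest roots $\theta$. So $r_0^2=-1/2$, and $2r_0$ is a root of $L_0$.

Thus the mirrors of $L$ create no new walls in $L_0$, and $\D_0=\D\cap(L_0)_\RR$ is a chamber of $L_0$. The symmetries of $\D_0$ that are trivial on the discriminant group have finite index, and they extend to $L$ by the identity on $L_0^\perp$. The extensions preserve $\D_0$ and fix the roots of $L_0^\perp$, so they preserve $\D$. Hence $E$ projects into $E(L_0)_\QQ=0$.
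\end{proof}

The squared covering radii of $A_1,A_2,D_n,E_6,E_7,E_8$ are $\frac12,\frac23,\frac n4,\frac43,\frac32,1$ \cite[Chapter~4]{CS}. They add in orthogonal sums.

Call $x\in L_\QQ$ \emph{alternating} if $x.r=\pm1$ for every simple root $r$, and $x.r=-x.r'$ for all simple roots with $r.r'=1$. If the roots span $L_\QQ$, there are only finitely many alternating vectors, so they lie in $E$. The following argument moves along a mirror, as in Brink's work on centralizers of reflections \cite{Br}.

\begin{lemma}\label{alt}
If $x$ is alternating and $r_0$ is a simple root, then the projection of $x$ to $L_1=r_0^\perp$ is alternating for the chamber $\D_1$ of $L_1$ containing $\D\cap r_0^\perp$.
\end{lemma}

\begin{proof}
The chamber $\D_1$ is tiled by facets $\omega\D\cap r_0^\perp$, where $\omega$ lies in the Weyl group of $L$ and $r_0$ is simple for $\omega\D$. We claim that the projection of $x'=\omega x$ is the same for all tiles.

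The roots orthogonal to the common wall of two adjacent tiles form a system $A_2$, since this wall is not a mirror of $L_1$. The two chambers have simple roots $r_0,r$ and $r_0,-r_0-r$ in it. They differ by the element $\tau$ of its Weyl group with $\tau r=r_0$ and $\tau r_0=-r_0-r$. The vector $\tau x'-x'$ lies in the span of $r_0,r$, and
\[(\tau x'-x').(r_0+2r)=-3\,x'.(r_0+r)=0 .\]
So it is a multiple of $r_0$, which proves the claim.

Let $r,r'$ be simple roots of $\D_1$ with $r.r'=1$. The roots of $L$ orthogonal to a general point of their common face form a system of rank $3$ containing $A_1\oplus A_2$, hence equal to it. So $r,r'$ are both simple for one of the chambers $\omega\D$. The same argument, with $A_1^2$, applies to a single simple root. The lemma follows, since $\omega x$ is alternating for $\omega\D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The six lattices}

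\begin{proposition}\label{six}
The lattices of Theorem~\ref{main} have $E\ne0$. For $L_{26},L_{22},L_{21}$ we have $\dim E=1$, and all their proper sublattices of finite index have trivial exceptional lattice.
\end{proposition}

\begin{proof}
Write $L_{26}=U\oplus\Lambda$, with $\Lambda$ the Leech lattice and $w$ the cusp of $U$. By Conway's theorem \cite[Chapter~27]{CS}, the simple roots are the roots $r$ with $w.r=1$. So all symmetries fix $w$, and $E=\QQ w$ by Lemma~\ref{inf}.

For $L_{22}$ we use the following result of Borcherds \cite[\S8, Example~5]{Bo}, as described in \cite[\S3]{DK}. The chamber $\D$ contains a polyhedral cone $\Pi$, invariant under $\mathrm{PGL}_3(\mathbb F_4)$, with $42+168$ walls.
\begin{itemize}
\item The first $42$ walls are given by simple roots $P$ and $Q$, indexed by the points and the lines of $\mathbb P^2(\mathbb F_4)$. Their diagram is the incidence graph.
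\item The others are given by the $(-4)$-vectors $r_H=2\ell-\sum_{P\in H}P$, where $H$ runs over the hyperovals (six points, no three collinear). Here $\ell^2=2$, $\ell.P=0$ and $\ell.Q=1$. The reflections in the $r_H$ preserve $L_{22}$.
\end{itemize}
These reflections are symmetries, and the images of $\Pi$ under the group $N$ that they generate tile $\D$. Put
\[x_0=\tfrac17\Bigl(\sum P-\sum Q\Bigr),\qquad\text{so that}\quad x_0.P=-1,\quad x_0.Q=1,\quad x_0^2=-6 .\]
Each $r_H$ has product $2$ with six points and six lines, and is orthogonal to the rest. So $x_0.r_H=0$, and $N$ fixes $x_0$. Every simple root is a wall of a tile. Two simple roots with product $1$ are walls of a common tile, because a root system of rank $2$ containing $A_2$ has no vector of norm $-4$. Hence $x_0$ is alternating.

Fix two points $P_0,P_1$. Comparing discriminant forms gives $P_0^\perp\cong L_{21}$ and $\{P_0,P_1\}^\perp\cong L_{20}$. By Lemma~\ref{alt} both have alternating vectors, the first of norm $-11/2$. So $L_{22},L_{21},L_{20}$ have $E\neq0$.

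To bound $E$, use all hyperovals for $L_{22}$, and the $120$ hyperovals missing $P_0$ for $L_{21}$. In each case the reflections in these $r_H$ are symmetries, and the $r_H$ form one orbit under $\mathrm{PGL}_3(\mathbb F_4)$, respectively under the stabilizer of $P_0$. If $E$ were not orthogonal to some $r_H$, it would contain this vector, and hence the sum of the orbit. That sum is $336\ell-48\sum P$, respectively $240\ell-36\sum_{P\ne P_0}P$, and has positive norm. So $E$ is orthogonal to all these $r_H$.

A point, a pair of points and a triangle lie in $48$, $12$ and $3$ hyperovals. Consider the matrix counting the chosen hyperovals through two given points. For $L_{22}$ it has size $21$, with entries $36+12$ on the diagonal and $12$ elsewhere. For $L_{21}$ it has size $20$, with entries $36$ on the diagonal, $12$ for pairs collinear with $P_0$, and $9$ elsewhere. Both matrices are positive definite. So the $r_H$ span at least a hyperplane, and $\dim E=1$. The claim on sublattices now follows from Lemma~\ref{sub}(2).

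Finally, $S\oplus A_2$ and $S\oplus A_1^2$ are the Picard lattices of the complex K3 surfaces of discriminant $3$ and $4$. These have an automorphism of order $3$, respectively $2$, which acts trivially on the Picard lattice and fixes $6$, respectively $10$, rational curves pointwise \cite{V1,OZ}. The automorphisms acting trivially on the Picard lattice form a finite normal subgroup, so these curves have finite orbits. By the Torelli theorem, their classes lie in $E$.
\end{proof}

\subsection{Components of type $A_n$}

Let $L=U\oplus E_8\oplus N$. Let $\Phi,\Phi'$ be fibres of $f$ given by two different components of $N$, and let $\alpha_0\in\Phi$, $\beta_0\in\Phi'$ be the vertices meeting $a_8$. Assume that $\Phi$ is not of type $\wt A_1$, and choose a neighbour $\alpha_1\in\Phi$ of $\alpha_0$. If $\Phi'$ is not of type $\wt A_1$, choose $\beta_1\in\Phi'$ in the same way. We get cusps with fibres $\wt D_{10}$ and (if $\beta_1$ exists) $\wt E_6$:
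\[d=a_1+b+2(a_2+\dots+a_8)+\alpha_0+\beta_0,\qquad d'=3a_8+2(a_7+\alpha_0+\beta_0)+a_6+\alpha_1+\beta_1 .\]
The roots $a_0,\alpha_1,\beta_1$ are sections of $d$. The translation $a_0\mapsto\alpha_1$ sends $a_1$ to $\alpha_0$, so it reverses $\wt D_{10}$. Therefore
\begin{equation}\label{equiv}
a_0\sim\alpha_1\sim\beta_1,\qquad a_1\sim\alpha_0,\qquad b\sim\beta_0,\qquad a_i\sim a_{10-i}\quad(2\le i\le 8).
\end{equation}

\begin{lemma}\label{small}
If $U\oplus E_8\subseteq F$ and $\Phi'$ has type $\wt A_1,\wt A_2,\wt A_3$ or $\wt D_4$, then $\Phi'\subseteq F$.
\end{lemma}

\begin{proof}
We have $f\in F$ and $\beta_0\sim b$, which settles $\wt A_1$. In the other cases the neighbours of $\beta_0$ in $\Phi'$ are equivalent to $a_0$. The remaining vertices are sections of $d'$, as is $a_5$.
\end{proof}

\begin{proposition}\label{An}
Suppose that $N$ has a component $A_n$ and a second component of rank at least $2$. Assume that $n\ge4$, or that $n=3$ and the second component is $E_8$. Then $U\oplus E_8\oplus A_n\subseteq F$.
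\end{proposition}

\begin{proof}
Let $\Phi=\{\alpha_0,\dots,\alpha_n\}$ and $\Phi'$ come from these components. Use coordinates on $A_n$ with $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i\le n$. For $x\in E$, let $(x_1,\dots,x_{n+1})$ be its projection to $(A_n)_\QQ$, so that $\sum x_i=0$.

A vertex of another fibre of $d$ which does not meet $a_0$ is orthogonal to $U\oplus E_8$ and $\alpha_0$. It is thus a root of $N$ orthogonal to $\epsilon_1-\epsilon_{n+1}$. So Lemma~\ref{inf} applies to $d$ and the projection of $\epsilon_1+\epsilon_{n+1}$. It gives $x.d=0$ and $x_1+x_{n+1}=0$.

The roots $a_0,\dots,a_4,b$ lie in one fibre of $d'$. The section $a_5$ meets $a_4$, which therefore has multiplicity one, so this fibre is $\wt E_6$. A vertex of a further fibre which does not meet $a_5$ is a root of $N$ orthogonal to $\alpha_0$ and $\alpha_1$. So Lemma~\ref{inf} applies to $d'$ and the projection of $\epsilon_1+\epsilon_2+\epsilon_{n+1}$. It gives $x_2=0$.

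The cusp $d$ has a fibre $\wt A_{n-2}$ containing $\alpha_2,\dots,\alpha_{n-1}$, which the translation $a_0\mapsto\alpha_1$ rotates by one step. Since $x.d=0$ and $x_2+\dots+x_n=0$ on $E$, this translation permutes the functions $x_2,\dots,x_n$ on $E$ cyclically. So they all vanish, and $\alpha_2,\dots,\alpha_{n-1}\in F$.

It remains to show that $a_0,\dots,a_8,b,\alpha_0,\alpha_1$ are equivalent to $\alpha_2$. The translation $a_5\mapsto\alpha_2$ of $d'$ gives $a_5\sim\alpha_2$, $a_6\sim\alpha_1$ and $a_7\sim\alpha_0\sim\beta_0$. In view of \eqref{equiv}, we only need $a_8\sim\alpha_0\sim\alpha_1\sim\alpha_2$.

If $n\ge4$, the cusp $2(a_8+\alpha_0)+a_7+\beta_0+\alpha_1+\alpha_n$ has sections $a_6$ and $\alpha_2$. The translation $a_6\mapsto\alpha_2$ sends $a_7$ to $\alpha_1$ and $a_8$ to $\alpha_0$, which suffices.

If $n=3$, the cycle of $A_3$ gives $\alpha_0\sim\alpha_1$ and $a_8\sim a_5\sim\alpha_2$. The diagram $\wt A_3$ formed by $\alpha_0,\alpha_1,a_{17},\alpha_3$ has sections $a_8$ and $a_0$, so $a_8\sim a_0\sim\alpha_1$.
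\end{proof}

\subsection{Complements that are not spanned by roots}

Let $L=S\oplus M$. The next lemma constructs cusps from short vectors of $M$. Its proof follows the Hodge index arguments used for linear systems on K3 surfaces \cite{SD}.

\begin{lemma}\label{cusp}
Let $m\in M$ be non-negative on the simple roots of $M$, with $|m|^2=2k\geq4$ and
\begin{equation}\label{vor}
|\langle m,n\rangle|\le|n|^2\quad\text{for all }n\in M .
\end{equation}
Let $v$ be a primitive vector in the chamber of $S$ with $v^2=2k$, $v.f\geq 2$ and $v.g\ge2$. Then $e=v+m$ is a cusp. Modulo $e$, every root in $e^\perp$ is a root of $S$ orthogonal to $v$, or a root of $M$ orthogonal to $m$, or a \emph{mixed} root $u+n$, where $u\in S$ is isotropic, $n\in M$ is a root and $v.u=\langle m,n\rangle=\pm2$.
\end{lemma}

\begin{proof}
For a root $r=u+n$ put $p=v.u$ and $J=\langle m,n\rangle$, so that $e.r=p-J$. The Hodge index inequality $p^2\ge v^2u^2=2k(|n|^2-2)$ reads
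\[J^2-p^2\le4k-\delta,\qquad \delta=2k|n|^2-J^2 .\]
The number $\delta$ depends only on $n$ modulo $\ZZ m$. Choose $n_0\in n+\ZZ m$ with $|\langle m,n_0\rangle|\le k$. By \eqref{vor}, we have $\delta\ge4k-4$ if $n_0$ is a root. If $|n_0|^2\ge4$, then $\delta\ge k|n_0|^2\ge4k$, with $\delta=4k$ only for $k=|n_0|^2=|\langle m,n_0\rangle|=4$.

Suppose that $r$ is positive and $e.r<0$. If $p=0$, then $r$ lies in $S$ or $M$, and $e.r\ge0$. So $J>p\ge1$ and $\delta<4k$. If $n_0$ is a root, then $J^2-p^2\le4$ forces $p=1$ and then $u^2=0$, contrary to \eqref{gon}. If $n_0=0$, then $J\in2k\ZZ$, and $J^2-p^2\le4k$ forces $n=m$ and $p=2k-1$. Now $v-u$ is isotropic with $v.(v-u)=1$, again contrary to \eqref{gon}. So $e$ is a cusp.

Suppose that $e.r=0$. Subtracting a multiple of $e$, we may take $n=n_0$. If $n=0$, then $r\in S$. If $n$ is a root, then $u^2=0$ and $|p|\le2$, so $u=0$ or $r$ is mixed. Otherwise $k=4$, $u^2=2$ and $p=\pm4$. Then the Hodge inequality is an equality and $v=\pm2u$, which is excluded.
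\end{proof}

We define seven vectors of $S$ by their non-zero products with the nodes. An entry $r$ means $v.r=1$, and $r^{(i)}$ means $v.r=i$.
\[
\begin{array}{c|ccccccc}
v&v_0&v_1&v_2&v_3&v_4&v_5&v_6\\\hline
\text{nodes}&b,b'&a_1,a_{15}&a_7^{(2)},a_{16}&a_6,a_{10}&a_5,b'&b^{(2)},a_{16}^{(3)}&a_4,a_{16}^{(2)}\\
v.f&3&4&2&2&3&6&4\\
v.g&2&2&4&4&3&2&2\\
v^2&2&4&4&4&4&4&4
\end{array}
\]
They exist because $S$ is unimodular and the values respect $f=\sigma f$. The norm is $2(v.f)^2-|\lambda|^2-|\lambda'|^2$, where $\lambda,\lambda'$ are the projections to the two copies of $E_8$. The fundamental weights of $E_8$ at $a_0,a_1,a_4,a_5,a_6,b$ have squared lengths $4,14,12,6,2,8$.

\begin{proposition}\label{nonroot}
If $M$ has rank at least $2$ and its roots do not span $M_\QQ$, then $S\subseteq F$.
\end{proposition}

\begin{proof}
Let $M_1\subsetneq M_\QQ$ be the span of the roots. The cusps $f$ and $g$ are infinite. So every $x\in E$ has the form $x_S+x_M$ with $x_M\in M_1$ and $x_S\perp f,g$. There is a unique expression $x_S=\sum c(r)\,r$ over the nodes with
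\[c(a_0)=c(a_8)=c(a_{16})=0 .\]
We write $c_i=c(a_i)$ and must show that all coefficients vanish. Any relation proved for all $x\in E$ may also be applied to the image of $x$ under a symmetry.

Let $m$ be a shortest vector of $M\setminus M_1$, non-negative on the simple roots, and put $|m|^2=2k$. For $n\in M\cap M_1$ we have $|m\pm n|\ge|m|$, so $2|\langle m,n\rangle|\le|n|^2$. All other $n\in M$ have $|n|\ge|m|$. Thus \eqref{vor} holds, and the cusps $v+m$ of Lemma~\ref{cusp} have no mixed roots.

Such a cusp is infinite if $v$ meets at least three nodes, or if the roots of $M$ orthogonal to $m$ do not span $m^\perp\subseteq M_\QQ$. In that event, Lemma~\ref{inf} and $m\notin M_1$ show that $x_S$ is a combination of nodes orthogonal to $v$, and that $x_M$ is a combination of roots orthogonal to $m$. So the translations by vectors of $S$ fix $x_M$, and
\begin{equation}\label{kill}
x_S.v=0;\qquad\text{if }v.a_{16}>0,\text{ then }c(r)=0\text{ for every node $r$ with }v.r>0 .
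\end{equation}

\emph{Case 1: $k=2j+1$ with $j\ge1$.} The cusp $v_0+jg+m$ is infinite and has a fibre $\wt A_{15}$ with vertices $q_0$ and $q_i=a_i$ for $1\le i\le15$. The translation by $a_0-jb$ rotates it by an odd number of steps, so its powers give all rotations. The projection of $q_0$ to $M$ is $m\notin M_1$. Hence a node which is rotated to $q_0$ has coefficient zero, and $x_S=0$.

\emph{Case 2: $k=2j+2$ with $j\ge1$.} The cusp $v_1+jg+m$ is infinite. So $x_S$ is supported on its fibre $q_0,b,a_2,\dots,a_{14},b'$, whose vertices we number $0,\dots,15$. The translation $a_{15}\mapsto a_1$ rotates this fibre by $4$ steps. As in Case 1, the coefficients in positions $0\bmod4$ vanish. By \eqref{kill} for $v_2+jf$ we have $c_7=0$, and $\sigma$ gives $c_9=0$. Rotating, all odd positions vanish. For odd $j$, the translation by $a_0-ja_1$ rotates by $\pm2j$ steps and removes the positions $2\bmod4$. For even $j$, \eqref{kill} for $v_3+\frac j2g$ gives $c_6=0$, with the same effect.

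\emph{Case 3: $k=2$, and $m^\perp$ is not spanned by roots.} The cusps $v_i+m$ with $i\geq1$ are infinite. Applying \eqref{kill} to $v_2,v_5,v_6,v_4,v_3$ and using $\sigma$, we find
\[c_7=c_9=c(b)=c(b')=c_4=c_{12}=c_5=c_{11}=0,\qquad c_6+c_{10}=0 .\]
The cusp $v_4+m$ has a fibre $\wt E_6$ containing $a_0,\dots,a_4,b$ and a fibre $\wt A_{11}$ containing $a_6,\dots,a_{16}$. The translation $a_5\mapsto b'$ fixes $a_2$, permutes $a_1,a_3,b$ cyclically, and acts by
\[a_6\mapsto a_{14}\mapsto a_{10}\mapsto a_6,\qquad a_{13}\mapsto a_9,\qquad a_{15}\mapsto a_{11}.\]
Hence $c_{13}=c_{15}=0$ and $c_{10}+c_{14}=c_{14}+c_6=0$. So $c_6=c_{10}=c_{14}=0$, and $\sigma$ gives $c_1=c_2=c_3=0$.

\emph{Case 4: $k=2$, and $M_1=m^\perp$.} Let $\theta$ be the highest root of a component of $M$. The vector $m-\theta$ has squared length $6$. It satisfies \eqref{vor}: this is clear for roots $n$, and follows from Cauchy--Schwarz otherwise. Put $e=v_0+g+m-\theta$. By \eqref{gon} for $v_0$, the only isotropic $u$ with $(v_0+g).u=2$ is $g$. So the mixed roots are $\pm a_{17}=\pm(g-\theta)$.

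The fibres of $e$ are a cycle $q_0,\dots,q_{15}$ as in Case 1, the pair $\{a_{17},e-a_{17}\}$, and those given by the roots of $M$ orthogonal to $\theta$. Counting ranks, $e$ is infinite. So $x=\sum\gamma_iq_i+\gamma a_{17}+z$, with $z$ in the span of the latter roots, and $x.m=0$ gives $\gamma_0=0$. The translation by $a_0-b$ rotates the cycle by one step, fixes $z$, and sends $a_{17}$ to $\sum q_i-a_{17}$. Its powers give $\gamma_i=0$ for even $i$ and $\gamma_i=-\gamma$ for odd $i$. Finally $0=x.f=2\gamma$, so $x=z$ and $x_S=0$.
\end{proof}

\subsection{Maximal lattices}

\begin{lemma}\label{base}
The lattice $L=S\oplus R$ has $E=0$ if $R$ is one of
\[E_7,\quad E_6,\quad D_6,\quad D_5,\quad D_4\oplus A_1,\quad D_7,\quad E_8\oplus A_1,\quad A_1^4,\quad A_2\oplus A_1 .\]
\end{lemma}

\begin{proof}
\emph{The first five cases.} We use Borcherds' method \cite{Bo}. Here $L=K^\perp\subseteq U\oplus\Lambda$ with $K=A_1,A_2,A_1^2,A_3,A_1^3$ respectively. The simple roots of $U\oplus\Lambda$ are vectors $r_\lambda\in U+\lambda$, for $\lambda\in\Lambda$, with $r_\lambda.r_\mu=\frac12|\lambda-\mu|^2-2$. We may span $K$ by the roots $r_\lambda$ at the vertices of a simplex with one vertex $0$. The simplex is, in turn, a point, an edge of squared length $6$, an edge of squared length $4$, a triangle with squared sides $6,6,4$, and one with squared sides $4,4,4$.

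Let $\Lambda_0$ be the span of the simplex. Then $L_\QQ=\QQ h\oplus(\Lambda\cap\Lambda_0^\perp)_\QQ$ with $h^2>0$, and $h$ is interior to a chamber because $\Lambda$ has no roots. So the pointwise stabilizer of $\Lambda_0$ in $\mathrm O(\Lambda)$ acts by symmetries. It is $\mathrm{Co}_0,\mathrm{Co}_3,\mathrm{Co}_2,\mathrm{HS},\mathrm U_6(2)$ respectively \cite[Chapter~10]{CS}. The dimensions $24,23,23,22,22$ of $h^\perp$ are the least degrees of non-trivial representations of these groups \cite{At}, so $h^\perp$ is irreducible. A non-zero $E$ would thus contain $h$ or equal $h^\perp$, which is impossible.

\emph{The case $D_7$.} The genus of $E_8^2\oplus D_7$ contains the complement of a minimal vector in $\Lambda$, which has no roots. It also contains the complement in $E_8^3$ of a sum of two roots from different summands, whose roots span $E_7^2\oplus E_8$. These give distinct infinite cusps $e,e'$, and $E\subseteq\QQ e\cap e'^\perp=0$.

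\emph{The case $E_8\oplus A_1$.} The lattice $\Lambda\oplus A_1$ gives an infinite cusp $e$ whose only fibre is $\wt A_1$. Next take simple roots $r,r'$ of $L_{26}$ with $r.r'=1$. The vector $w+r+r'$ has norm $2$, is orthogonal to $r,r'$, and is positive on all other simple roots. Its complement lies in the genus of $\Lambda\oplus A_1$ and gives an infinite cusp $e'$ whose only fibre is $\wt A_2$. As the discriminant is $2$, this $A_2$ is not an orthogonal summand, so a translation rotates $\wt A_2$. Now $E\subseteq\{e,e'\}^\perp$ is negative definite and lies in the span of $\wt A_1$, so $\dim E\le1$. The only rotation invariant rational line in the span of $\wt A_2$ is the isotropic line $\QQ e'$. Hence $E=0$.

\emph{The case $A_1^4$.} This lattice has index $2$ in $L_{22}$, so Proposition~\ref{six} applies.

\emph{The case $A_2\oplus A_1$.} Let $\alpha_1,\alpha_2$ and $\eta$ be the simple roots of the two components. Define $\alpha_0,a_{17}$ from $A_2$ as in \S\ref{secS}. All products with $\alpha_1-\alpha_2$ are divisible by $3$. So if $\alpha_1,\alpha_2$ are both sections of a cusp, then $\alpha_1-\alpha_2$ is orthogonal to its fibres, and both this vector and the cusp lie in $F$. This applies to $d=a_1+b+2(a_2+\dots+a_8)+a_9+\alpha_0$, to $\sigma d$, and to
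\[e_1=2a_8+a_7+a_9+\alpha_0+(f-\eta),\quad e_2=a_0+a_{17}+a_{16}+(g-\eta),\quad e_3=a_0+\dots+a_{17}.\]
Let $x\in E$ and put $\kappa=-x.\eta$. From $d+\sigma d-e_1=a_{17}+\eta$ we get $x.a_{17}=\kappa$. As $g=a_{17}+\alpha_1+\alpha_2$, the equation $x.e_2=0$ becomes
\[x.a_0+x.a_{16}+2\,x.\alpha_1+3\kappa=0 .\]
The fibres of $d$ are $\wt D_{10}$, $\wt E_7=\{a_{11},\dots,a_{17},b'\}$ and $\wt A_1\ni\eta$. The translation $t\colon a_0\mapsto\alpha_1$ fixes $\eta$. It also fixes $a_{16}$, since both sections meet $a_{17}$. Its square is trivial on all three fibres, hence on $E$. So the last equation for $t^{-1}x$ is the same equation with $a_0$ and $\alpha_1$ exchanged. Using $\sigma$ as well, we get $x.a_0=x.a_{16}=x.\alpha_1=-3\kappa/4$.

The rotation of $e_3$ by $3$ steps fixes $\eta$. So $x.a_i=\kappa$ for $i\equiv2\bmod3$, and $x.a_i=-3\kappa/4$ otherwise. Then $0=x.e_3=-3\kappa$. Thus $x$ is orthogonal to $a_0,\dots,a_{17},\alpha_1,\alpha_2,\eta$, which span $L_\QQ$.
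\end{proof}

\begin{proposition}\label{max}
A maximal hyperbolic lattice $L$ of rank at least $20$ with $E\neq0$ is isometric to $S\oplus M$, where $M$ is one of $E_8,D_4,A_1^3,A_2,A_1^2$.
\end{proposition}

\begin{proof}
Write $L_\QQ\cong(U\oplus E_8^a)_\QQ\oplus V$ with $a$ as large as possible. Then $a\ge1$ and $\dim V\le10$, and $L\cong U\oplus E_8^a\oplus N$ for every maximal lattice $N$ on $V$. The lattices $E_8,D_8,A_8,D_5\oplus A_3,A_4^2$ have finite index in $E_8$, so none of them embeds in $N$. In particular, the components of $N$ have rank at most $7$.

Suppose that $a=1$. Then $\dim V=10$, and we can choose $N\supseteq A_4\oplus A_3$. By their discriminants, none of $A_7,D_7,E_7$ contains $A_4\oplus A_3$, so the two summands lie in different components. The component containing $A_4$ cannot contain $D_5$, so it is $A_n$ with $n\ge4$. The others cannot contain $A_4$, so they are of type $A_1,A_2,A_3$ or $D_4$. By Proposition~\ref{An} and Lemma~\ref{small}, $F$ contains $U\oplus E_8$ and all roots of $N$. By Lemma~\ref{inf} for $f$, it also contains their orthogonal complement. So $E=0$, a contradiction.

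Hence $L=S\oplus M$ with $M=E_8^{a-2}\oplus N$. Call a component $R$ of $M$ \emph{good} if it is not $A_1,A_2,D_4$ or $E_8$. For good $R$ we have $S\oplus R\subseteq F$, by Proposition~\ref{An} in type $A$, and by Lemmas~\ref{restr} and~\ref{base} otherwise.

Assume that $S\subseteq F$. Then $F$ contains the components $E_8$, since symmetries permute the copies of $E_8$. It contains the components $A_1,A_2,D_4$ by Lemma~\ref{small}, with $\Phi$ the second fibre $\wt E_8$ of $S$. As before, this gives $E=0$.

So $S\not\subseteq F$, and there is no good component. By Proposition~\ref{nonroot}, the roots span $M_\QQ$. Apply Lemmas~\ref{restr} and~\ref{base} with $M_0=R\oplus A_1$ or $M_0=A_1^4$. They show that a component $R\in\{A_2,D_4,E_8\}$ must be the only component, and that there are at most three components $A_1$. Thus $M$ is an overlattice of one of the five listed lattices, all of which are maximal.
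\end{proof}

\subsection{Sublattices of finite index}

The last step uses a form of Mozes' numbers game \cite{Mo}.

\begin{proposition}\label{game}
Let $L$ be a proper sublattice of finite index in $L'=S\oplus A_2$ or $L'=S\oplus A_1^2$. If $E(L)\ne0$, then $L\cong L_{20}$.
\end{proposition}

\begin{proof}
Let $\D'\subseteq\D$ be chambers. In this proof $E'$, $F'$, simple roots and equivalence refer to $\D'$. Let $G$ be the tree formed by the nodes and two more simple roots. For $A_2$ these are $\alpha_0,\alpha_1$. For $A_1^2=\ZZ\theta_1\oplus\ZZ\theta_2$ they are $\alpha_0=f-\theta_1$ and $\beta_0=f-\theta_2$. The vertices of $G$ generate $L'$. We first check three facts.
\begin{enumerate}
\item[(a)] Every vertex of $G$ in $E'$ is equivalent to $a_8$. No neighbour of $a_8$ in $G$ lies in $E'$.
\item[(b)] For $A_2$, the vertices $a_6,a_{10},\alpha_1$ at distance $2$ from $a_8$ are not in $E'$.
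\item[(c)] For $A_1^2$, we have $\alpha_0-\beta_0\in F'$ and $\theta_1,\theta_2\notin E'$. A symmetry fixes $a_8$ and permutes $a_7,a_9,\alpha_0$ cyclically. Some simple root $q\sim a_8$ has $q.\theta_1=q.\theta_2=2$.
\end{enumerate}

For $A_2$, the cusp of its cycle lies in $F'$, as in the proof of Lemma~\ref{base}. So its sections $b,b',\alpha_0,\alpha_1$ are not in $E'$. Now (a) and (b) follow from $\alpha_1\sim a_0\sim a_{16}$ and $a_i\sim a_{i+3}$.

For $A_1^2$, consider the cusp $e=v_4-\theta_1-\theta_2$ of Lemma~\ref{cusp}. It has no mixed roots by \eqref{gon}, so its fibres are $\wt E_6$ and $\wt A_{11}$. Thus $e$ and $\theta_1-\theta_2$ lie in $F'$, and $a_5,b',\theta_1,\theta_2$ are not in $E'$. The translation $t\colon a_5\mapsto b'$ gives $a_i\sim a_{i+4}$ for $6\le i\le12$. The two cycles give $a_i\sim a_{i+6}$ and $b\sim b'\sim\alpha_0\sim\beta_0$. So the $a_i$ with even $i$ are equivalent to $a_8$, and all other vertices of $G$ to $b'$. The translation $\alpha_0\mapsto b$ of the first cycle sends $a_7,a_8,a_9$ to $a_1,a_2,a_3$, and conjugating $t$ by it gives the symmetry in (c). Finally take $q=t(a_4)$, the vertex of $\wt E_6$ which is not a node.

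Fix $0\ne x\in E$. A \emph{state} is an isometry $\gamma$ of $L'$ with $\gamma\D'\subseteq\D$. It defines non-zero homomorphisms
\[\varphi\colon L'\to L'/L,\quad z\mapsto\gamma z+L,\qquad\qquad\xi\colon L'\to\QQ,\quad z\mapsto x.\gamma z .\]
By Lemma~\ref{sub}(1), in every state $\xi$ vanishes on $F'$, and
\begin{equation}\label{rule}
\varphi(r)=0\ \text{ or }\ \xi(r)=0\qquad\text{for every simple root }r\notin E'.
\end{equation}
We may compose a state on the right with a symmetry of $\D'$. We may also \emph{fire} a simple root $r$ with $\varphi(r)\ne0$, that is, pass to $\gamma s_r$. This adds $(z.r)\varphi(r)$ to $\varphi(z)$ and $(z.r)\xi(r)$ to $\xi(z)$.

Call a state \emph{critical} if $c=\varphi(a_8)$ and $\lambda=\xi(a_8)$ are both non-zero. Suppose that no state is critical. By (a) and \eqref{rule}, $\xi$ then vanishes at every vertex of $G$ where $\varphi$ does not, so firing such vertices never changes $\xi$. By firing along a path we can make $\varphi$ non-zero at any given vertex. So $\xi=0$, a contradiction.

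In a critical state, apply \eqref{rule} to a neighbour $r$ of $a_8$ before and after firing $a_8$. We find that $(\varphi(r),\xi(r))$ is either $(-c,0)$ or $(0,-\lambda)$. Call $r$ \emph{active} in the first case. Firing $a_8$ exchanges active and inactive neighbours. So we may assume that at least two of $a_7,a_9,\alpha_0$ are active. Firing two active neighbours leaves $\xi$ unchanged and gives a critical state with $\varphi(a_8)=-c$ and the same active neighbours.

Let $L'=S\oplus A_2$. If $r$ is active and $r'$ is its other neighbour in $G$, then $\varphi(r')=0$. Otherwise, by (b), firing $r'$ would change $\varphi(r)$ but neither $\xi$ nor $c$. However, after firing $r$ and a second active neighbour, $r$ is still active and $\varphi(r')=-c\ne0$. This case is therefore impossible.

Let $L'=S\oplus A_1^2$. By (c) we may assume that $\alpha_0$ is one of the two active neighbours. Then $\beta_0$ is a third, since $\xi(\beta_0)=\xi(\alpha_0)$. Firing the first two replaces $c$ by $-c$ and does not change $\varphi(\beta_0)$. So $2c=0$.

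Suppose that $\varphi$ takes a value outside $\{0,c\}$ on $G$. Choose such a vertex nearest to $a_8$. It has distance at least $2$. Firing it preserves $c$ and $\lambda$ and produces a nearer such vertex, and repeating this gives a contradiction. Thus $L$ has index $2$.

By (c) there is a state in which $\varphi(q)$ and $\xi(q)$ are non-zero. Firing $q$ changes $\xi(\theta_i)$ but not $\varphi(\theta_i)$, so \eqref{rule} forces $\varphi(\theta_1)=\varphi(\theta_2)=0$. Hence $L\cong\ker\varphi=S_0\oplus A_1^2$, where $S_0=\{z\in S: z.u\text{ even}\}$ for some $u\in S\setminus2S$. We have $2S_0^\vee=2S+\ZZ u\subseteq S_0$. So $L$ is $2$-elementary of rank $20$ and length $4$, and its discriminant form takes a non-integral value. These invariants determine $L$ \cite[Theorem~3.6.2]{N1}, and they are those of $L_{20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{six} gives the assertions about the six lattices. Conversely, let $L$ have rank at least $20$ and $E(L)\ne0$. A maximal overlattice $L'$ has $E(L')\ne0$ by Lemma~\ref{sub}, so it is one of the five lattices in Proposition~\ref{max}. If $L\ne L'$, then $L'$ has rank $20$ by Proposition~\ref{six}, and $L\cong L_{20}$ by Proposition~\ref{game}.
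\end{proof}

\end{document}
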